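\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{A short proof of the threshold for the random triadic process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}

\newcommand{\Prb}{\mathbf{P}}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\maketitle

\begin{abstract}
The triadic process grows a graph from a spanning star by closing every path of length two whose vertices form a triple of the random 3-uniform hypergraph $H(n,p)$. Kor\'andi, Peled and Sudakov used the differential equation method to show that $p=\frac{1}{2\sqrt n}$ is the sharp threshold for reaching the complete graph. We give a short proof of their theorem that needs no tool beyond the Chernoff bound. Both directions come from comparing the degree of a vertex with the number of paths of length two that start there.
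\end{abstract}

\section{Introduction}

Two people with a common friend have a chance of becoming friends themselves. Kor\'andi, Peled and Sudakov \cite{KPS} studied the following model of this effect. Let $H=H(n,p)$ contain each triple of $[n]$ independently with probability $p$, and let $G_0$ be the star that joins a vertex $v_0$ to all other vertices of $[n]$. Whenever the current graph has edges $uw$ and $wv$ with $uvw\in H$, the {\em triadic process} inserts the edge $uv$. The final graph $G_\infty$ is the smallest graph containing $G_0$ that is closed under this rule. It is therefore the same for every order of insertion, and it is increasing in $H$. The process {\em propagates} if $G_\infty$ is complete. Our purpose is to give a simple proof of the main result of \cite{KPS}.

\begin{THM}[Kor\'andi, Peled and Sudakov]\label{thm:main}
Fix $c>0$ and let $p=c/\sqrt n$.
\begin{enumerate}
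\item For $c>\frac12$, whp $G_\infty$ is the complete graph.
\item For $c<\frac12$, whp $G_\infty$ has $O(n\sqrt n)$ edges.
\end{enumerate}
\end{THM}

Here {\em whp} (with high probability) means with probability $1-o(1)$ as $n\to\infty$.

\medskip
The original proof has two phases. The first exposes one triple at a time and follows five families of variables (degrees, codegrees, and open walks of lengths two, three and four), using a system of differential equations and martingale inequalities of Bohman \cite{B09}. The second phase runs in rounds. Morrison and Noel \cite{MN} extended the theorem to bootstrap percolation in a wide class of random hypergraphs, again by the differential equation method. These are the only proofs that we know of. Tian and Yang \cite{TY1,TY2} analyze the process and its generalizations without differential equations, but for $p=o(n^{-1/2})$ or $p\ge C\sqrt{\log n/n}$. Sharp thresholds for related closure processes were found by Lubetzky and Peled \cite{LP} and by Bartha, Kolesnik, Kronenberg and Peled \cite{BKKP}, who enumerate the structures that can produce a given face or edge.

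The theorem was motivated by topology. As shown in \cite{KPS}, its first part implies that the Linial--Meshulam complex $Y_2(n,c/\sqrt n)$ is whp simply connected for $c>\frac12$. This improved a bound of Babson, Hoffman and Kahle \cite{BHK}, and the constant was later lowered by Luria and Peled \cite{LuP}.

\subsection{Proof outline}

We run the process in rounds from the very beginning. If the vertices other than $v_0$ have degree about $x\sqrt n$, then about $(1+x^2)n$ paths of length two start at each of them, of which $n-2$ pass through $v_0$. A $p$-fraction of these paths get closed, so one round later the degrees should be about $c(1+x^2)\sqrt n$. The map $x\mapsto c(1+x^2)$ has a fixed point exactly when $c\le\frac12$.

There is no need to show that the degrees follow the iterates of this map. Below the threshold we only bound the maximum degree from above, and this takes a one-line induction. Above the threshold we only bound the minimum degree from below. For this we must know that few paths are wasted on pairs that are already adjacent, but any bound of the form $o(\sqrt n)$ on the codegrees is enough. We get such a bound by giving each pair an independent random {\em waiting time}, which traps the process between binomial random graphs. The same comparison completes the graph once the degrees are large.

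Several ingredients have appeared before. The waiting times adapt a device of Sellke \cite{S83} and Scalia-Tomba \cite{ST85} for epidemics, which Janson, \L uczak, Turova and Vallier \cite{JLTV} applied to bootstrap percolation. The quadratic $c(1+x^2)-x$ is a rescaling of the trajectory of open triples in \cite{KPS}, and similar fixed point equations serve as heuristics in \cite{MN,LP}. The second phase of \cite{KPS} already uses rounds, path counting, sprinkling, and binomial random subgraphs with growing codegrees. What we add is that one-sided estimates in rounds suffice from the first step on, so that the first phase can be dropped altogether.

\medskip
Section~\ref{sec:wait} introduces the waiting times. In Section~\ref{sec:calc} we prove one lemma on degrees and one on codegrees, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:last} contains two remarks.

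Notation: Throughout, $c>0$ is a constant, $p=c/\sqrt n$, and $n$ is sufficiently large. Logarithms are natural unless a base is shown. We write $V=[n]\setminus\{v_0\}$, and a {\em pair} always consists of two distinct vertices of $V$.

\section{The waiting times}\label{sec:wait}

Let $G_{i+1}$ be obtained from $G_i$ by inserting, all at once, every pair $uv$ that has a common neighbor $w$ in $G_i$ with $uvw\in H$. We call this step {\em round $i+1$}. The graphs $G_i$ increase and eventually equal $G_\infty$.

For $v\in V$, let $D_v(i)$ be the number of neighbors of $v$ in $G_i$ that lie in $V$. Let $\delta_i$ and $\Delta_i$ be the minimum and maximum of $D_v(i)$ over $v\in V$. For a pair $uv$, let $X_{u,v}(i)\ge1$ be the number of common neighbors of $u$ and $v$ in $G_i$, including $v_0$, and let $L_i$ be the maximum of these codegrees. Counting the paths $vwu$ with $u\in V$ according to their middle vertex gives
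\[
S_v(i):=\sum_{u\in V\setminus\{v\}}X_{u,v}(i)=n-2+\sum_{w\in V:\ vw\in G_i}\big(D_w(i)-1\big),
\]
and hence
\begin{equation}\label{eq:paths}
n-2+\delta_i(\delta_i-1)\le S_v(i)\le n+\Delta_i^2 .
\end{equation}

We reveal $H$ only as needed. In round $i+1$, go through the non-edges $uv$ of $G_i$ in a fixed order. For each of them, take one by one those common neighbors $w$ in $G_i$ that have not yet been tried for $uv$, and test whether $uvw\in H$, stopping at the first success. We call these the {\em tests for $uv$}. The pairs with a successful test are inserted at the end of the round. This does produce $G_{i+1}$, because all tests made for a non-edge of $G_i$ in earlier rounds have failed.

No triple is tested twice. Indeed, when $uvw$ is tested for $uv$, both $uw$ and $vw$ are already edges, and no tests are made for edges. So each test succeeds with probability $p$, conditionally on all earlier outcomes. The distribution of the procedure is therefore unchanged if we give every pair its own infinite sequence of independent coins with success probability $p$, and answer the $k$'th test for a pair by its $k$'th coin. We use this description in Section~\ref{sec:calc}.

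The {\em waiting time} $\tau_{uv}$ is the position of the first success among the coins of $uv$. The waiting times are independent, and $\Prb[\tau_{uv}>j]=(1-p)^j$ for integers $j\ge0$. By the end of round $i+1$, the pair $uv$ has either had its success or used up all of its $X_{u,v}(i)$ common neighbors. Thus it has received exactly $\min\{\tau_{uv},X_{u,v}(i)\}$ tests, and
\begin{equation}\label{eq:rule}
uv\in G_{i+1}\quad\Longleftrightarrow\quad \tau_{uv}\le X_{u,v}(i).
\end{equation}

\section{Calculations}\label{sec:calc}

We use the Chernoff bound in the following form \cite[Corollary 2.3]{JLR}: if $B$ is a binomial random variable with mean $\mu$ and $0<\eps<1$, then
\begin{equation}\label{eq:chernoff}
\Prb\big[|B-\mu|\ge\eps\mu\big]\le 2e^{-\eps^2\mu/3}.
\end{equation}

\subsection{Degrees}

\begin{LEMMA}\label{lem:deg}
Fix $0<\eps<1$. Whp, for all $v\in V$ and all $i\ge0$,
\[
\frac{1-\eps}{1+pL_i}\cdot pS_v(i)\le D_v(i+1)\le(1+\eps)\,pS_v(i).
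\]
\end{LEMMA}

\begin{proof}
Fix $v$, and list in order of time the outcomes of the tests for pairs containing $v$. There are fewer than $n^2$ of them, and we extend the list to length $n^2$ with fresh coins. Whether the next test belongs to the list is determined by earlier outcomes, so the list is a sequence of independent trials with success probability $p$. By \eqref{eq:chernoff} and a union bound, the following holds with probability $1-n^3e^{-\Omega(\sqrt n)}$: for every $v$ and every $k$ with $n-2\le k\le n^2$, the number of successes among the first $k$ entries of the list of $v$ is between $(1-\eps)pk$ and $(1+\eps)pk$.

At the end of round $i+1$, the list of $v$ has length
\[
k=\sum_{u\in V\setminus\{v\}}\min\{\tau_{uv},X_{u,v}(i)\}\ge n-2
\]
and contains exactly $D_v(i+1)$ successes. Since $k\le S_v(i)$, the upper bound follows. By \eqref{eq:rule}, the term of $u$ equals $X_{u,v}(i)$ unless $uv\in G_{i+1}$, so $k\ge S_v(i)-L_iD_v(i+1)$. Therefore
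\[
D_v(i+1)\ge(1-\eps)pk\ge(1-\eps)pS_v(i)-pL_iD_v(i+1),
\]
which is the lower bound.
\end{proof}

\subsection{Codegrees}

\begin{LEMMA}\label{lem:codeg}
Whp both of the following statements hold.
\begin{enumerate}
\item[(a)] $L_i\le\lceil\log n\rceil^{3^i}$ for all $i\ge0$.
\item[(b)] If every pair has at least $\log n$ common neighbors in $G_\infty$, then $G_\infty$ is complete.
\end{enumerate}
\end{LEMMA}

\begin{proof}
For an integer $j\ge1$, let $R_j$ be the graph on $V$ formed by the pairs with $\tau_{uv}\le j$. This is a binomial random graph whose edge probability $p_j=1-(1-p)^j$ satisfies $\frac12\min\{jp,1\}\le p_j\le jp$. The codegree of a pair in $R_j$ has distribution $\Bin(n-3,p_j^2)$, so its mean $\mu_j$ satisfies
\[
\tfrac15\min\{c^2j^2,n\}\le\mu_j\le c^2j^2.
\]
For $\log n\le j\le n/10$ this gives $\mu_j=\Omega(\log^2n)$, $\frac12\mu_j\ge j$ and $\frac32\mu_j\le j^3$. By \eqref{eq:chernoff} with $\eps=\frac12$ and a union bound over all pairs and all such $j$, whp
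\begin{equation}\label{eq:R}
\text{all codegrees in $R_j$ lie strictly between $j$ and $j^3$, for } \log n\le j\le n/10.
\end{equation}
Also, whp every waiting time is at most $n/10$, since $n^2(1-p)^{\lfloor n/10\rfloor}=o(1)$. Assume that both events occur.

For (a), note that $L_0=1$. It is then enough to show, for integers $j\ge\log n$, that $L_i\le j$ implies $L_{i+1}\le j^3$. This is trivial if $j>n/10$. Otherwise \eqref{eq:rule} gives $G_{i+1}[V]\subs R_j$, so by \eqref{eq:R} a pair has at most $j^3-1$ common neighbors in $G_{i+1}$ besides $v_0$.

For (b), let $j\ge\log n$ be the smallest codegree of a pair in $G_\infty$. Then $R_j\subs G_\infty$ by \eqref{eq:rule}. If $j\le n/10$, then \eqref{eq:R} shows that every pair has codegree greater than $j$ in $G_\infty$, a contradiction. Hence $j>n/10$, so $R_j$ contains every pair and $G_\infty$ is complete.
\end{proof}

\section{The threshold}\label{sec:proof}

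\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Choose $0<\eps<1$ with $2c(1+\eps)\le1$, and assume the conclusion of Lemma~\ref{lem:deg}. We have $\Delta_0=0$, and if $\Delta_i\le\sqrt n$, then by \eqref{eq:paths}
\[
\Delta_{i+1}\le(1+\eps)p(n+\Delta_i^2)\le 2c(1+\eps)\sqrt n\le\sqrt n .
\]
So $\Delta_i\le\sqrt n$ for all $i$, and $G_\infty$ has at most $n+\frac12n\sqrt n$ edges.
\end{proof}

\subsection{The upper bound}

We first show that the minimum degree grows well beyond $\sqrt n$.

\begin{CLAIM}\label{claim:grow}
If $c>\frac12$, then whp every $v\in V$ has at least $\sqrt n\log^2n$ neighbors in $G_\infty[V]$.
\end{CLAIM}

\begin{proof}
Fix constants $b$ and $\eps>0$ with $\frac12<b<(1-\eps)c$, and assume the conclusions of Lemmas~\ref{lem:deg} and~\ref{lem:codeg}. Put $m=\lfloor\log_4\log n\rfloor$ and $d_i=\delta_i/\sqrt n$. As $3^m\le(\log n)^{0.8}$, Lemma~\ref{lem:codeg}(a) gives $L_i\le n^{o(1)}$, and so $pL_i=o(1)$, uniformly for $i\le m$. By \eqref{eq:paths} and $d_i\le 1+d_i^2$,
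\[
S_v(i)\ge n(1+d_i^2)-2-d_i\sqrt n\ge\big(1-O(n^{-1/2})\big)\,n(1+d_i^2).
\]
Applying Lemma~\ref{lem:deg} to a vertex $v$ with $D_v(i+1)=\delta_{i+1}$, we obtain
\begin{equation}\label{eq:rec}
d_{i+1}\ge b(1+d_i^2)\qquad\text{for } 0\le i\le m.
\end{equation}

Since $1+d_i^2\ge2d_i$, this implies $d_{i+1}\ge d_i+(b-\frac12)$. Hence $d_{i_0}\ge4$ for the constant $i_0=\lceil 4/(b-\frac12)\rceil$. It also implies $d_{i+1}/2\ge(d_i/2)^2$. As $2^m\ge\frac12\sqrt{\log n}$, we conclude that
\[
d_m\ge 2^{2^{m-i_0}}=2^{\Omega(\sqrt{\log n})}\ge\log^2n. \qedhere
\]
\end{proof}

A few additional triples through $v_0$ now turn large degrees into large codegrees.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Fix $c'$ with $\frac12<c'<c$. Let $H'=H(n,c'/\sqrt n)$ and $H''=H(n,(c-c')/\sqrt n)$ be independent. Their union contains each triple independently with probability at most $p$, so we may assume that $H'\cup H''\subs H$. Let $G'\subs G_\infty$ be the final graph of the process run with $H'$. Whp $G'$ satisfies the conclusion of Claim~\ref{claim:grow}, and we condition on such an $H'$.

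Consider a pair $uv$. If $w\in V\setminus\{v\}$ is a neighbor of $u$ in $G'$ and $v_0vw\in H''$, then $w$ is a common neighbor of $u$ and $v$ in $G_\infty$. The number of such $w$ is binomial with mean at least $(\sqrt n\log^2n-1)(c-c')/\sqrt n=\Omega(\log^2n)$. By \eqref{eq:chernoff}, it is less than $\log n$ with probability $e^{-\Omega(\log^2n)}$.

Thus, unconditionally, whp every pair has at least $\log n$ common neighbors in $G_\infty$. By Lemma~\ref{lem:codeg}(b), which concerns only the distribution of $G_\infty$, the probability that this happens while $G_\infty$ is incomplete is $o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:last}

The same estimates determine the final degrees below the threshold. Let $c<\frac12$, and let $\alpha=\frac{1-\sqrt{1-4c^2}}{2c}$ be the smaller solution of $x=c(1+x^2)$. Any constant $a\in(\alpha,1]$ satisfies $c(1+a^2)<a$, so the induction in Section~4.1 works with $a\sqrt n$ in place of $\sqrt n$. On the other hand, the derivation of \eqref{eq:rec} is valid for every constant $0<b<c$. The iterates of $x\mapsto b(1+x^2)$ starting from $0$ converge to the smaller fixed point of this map, which tends to $\alpha$ as $b\to c$. So whp every vertex other than $v_0$ has degree $(\alpha+o(1))\sqrt n$ in $G_\infty$. This agrees with the endpoint of the degree trajectory in \cite{KPS}.

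Kor\'andi, Peled and Sudakov expect that for $c<\frac12$, whp no spanning tree propagates when it is used in place of the star. Our argument does not settle this. The waiting times make sense for any fixed initial graph, but the path count \eqref{eq:paths} uses the fact that the only vertex of large initial degree cannot gain neighbors. It would be interesting to find a substitute for \eqref{eq:paths} that covers trees with several such vertices.

\end{document}
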